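\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sliding droplets up to the critical incline]{Sliding droplets up to the critical incline:\\ Uniqueness and stability of\\ translating solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quasi-static model for a viscous droplet on an inclined plane is considered. For an affine contact line law, the translating circular solution is shown to be asymptotically stable for every incline below the critical one, at which its rear contact angle vanishes. The spectrum of the linearization is computed exactly and gives the optimal rate of convergence. It is also shown that the circular solution is the only classical translating solution with positive contact angle, without any assumption on the incline or on the shape of the wetted region. In particular, no such solution exists at or above the critical incline.
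\end{abstract}

\maketitle

\section{Introduction}

We study a thin viscous droplet which gravity pulls down a homogeneous inclined plane. Its height $u(t,\cdot)$ over the wetted region $\Omega(t)\subset\R^2$ and the contact line $\Gamma(t)=\partial\Omega(t)$ are governed by
\begin{alignat}{2}
-\Delta u&=\mu x^1+\lambda\qquad&&\text{in }\Omega(t),\label{d1}\\
u&=0&&\text{on }\Gamma(t),\label{d2}\\
\int_{\Omega(t)}u\,dx&=\mathcal V,&&\label{d3}\\
V&=F(-\partial_\nu u)\qquad&&\text{on }\Gamma(t).\label{d4}
\end{alignat}
Here $e_1$ points downhill, $\mu\ge0$ measures the incline, and $\lambda=\lambda(t)$ is determined by the prescribed volume $\mathcal V>0$. The outer unit normal and the normal velocity of $\Gamma(t)$ are denoted by $\nu$ and $V$, and $-\partial_\nu u$ is the contact angle. Except in Proposition~\ref{P6}, the contact line law is affine,
\begin{equation}\label{affine}
F(q)=aq-b,\qquad a,b>0 .
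\end{equation}

For $\mu=0$ the model goes back to Greenspan \cite{Gr}. In that case viscosity solutions were studied in \cite{GK} and classical solutions in \cite{EG}. The equilibria are disks by Serrin's theorem \cite{Se}, and convergence to them was proved under various hypotheses in \cite{FK,PG,Fe}. For $\mu>0$ the one-dimensional problem was analyzed in \cite{KM}. In two dimensions, Ben Amar, Cummings, and Pomeau \cite{BCP} found an explicit solution. Put
\begin{equation}\label{R0}
R_0=\Big(\frac{4\mathcal Va}{\pi b}\Big)^{1/3},\qquad \mu_*=\frac{16\mathcal V}{\pi R_0^5},\qquad \epsilon=\frac{\mu}{\mu_*}.
\end{equation}
Then the profile
\begin{equation}\label{u0}
u_0(x)=\frac{b}{2aR_0}\big(R_0^2-|x|^2\big)\Big(1+\epsilon\frac{x^1}{R_0}\Big),\qquad |x|<R_0,
\end{equation}
slides downhill with speed $b\epsilon$. Its contact angle $\frac ba(1+\epsilon\cos\theta)$ is everywhere positive exactly when $\mu<\mu_*$. For $\mu>\mu_*$ the height becomes negative near the rear.

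Guidotti and Walker \cite{GW} proved local well-posedness of \eqref{d1}--\eqref{d4} for small inclines. They also showed that \eqref{u0} is asymptotically stable if $\mu$ is sufficiently small, by perturbing the spectrum of the case $\mu=0$. They left open whether translating solutions are unique, and whether non-circular ones exist for general laws $F$. We are not aware of later progress on these questions or on the range of stability.

By a \emph{translating solution} we mean a bounded connected open set $\Omega$ with boundary $\Gamma$ of class $C^{2+\alpha}$, $\alpha\in(0,1)$, together with a solution $u>0$ of \eqref{d1}--\eqref{d3} in $\Omega$ and a vector $\mathbf v\in\R^2$ such that
\[
F(-\partial_\nu u)=\mathbf v\cdot\nu\quad\text{on }\Gamma .
\]
We call it \emph{non-degenerate} if $-\partial_\nu u>0$ on $\Gamma$. This is the condition under which the evolution is parabolic, cf.\ \cite[Section 3]{GW}.

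In this paper we show that \eqref{u0} is asymptotically stable in the whole range $0\le\mu<\mu_*$, and that the optimal exponential rate is
\[
\frac b{R_0}\Big(1+2\frac{\mu^2}{\mu_*^2}\Big)
\]
(see Theorem~\ref{T1}). Thus a steeper incline speeds up the relaxation. We then prove that, for any $\mu>0$, every non-degenerate translating solution is a translate of \eqref{u0} (see Theorem~\ref{T2}). Neither convexity, simple connectedness, nor closeness to a disk is assumed, and the direction of $\mathbf v$ is not prescribed. Non-affine laws, in contrast, do admit non-circular translating solutions (see Proposition~\ref{P6}). The stability result is local. Contact lines with corners or with a vanishing contact angle are not treated.

The proof of uniqueness starts with the moving plane method of \cite{Se}, which here gives only one axis of symmetry. It continues with an index argument in the spirit of Hopf's theorem on spheres of constant mean curvature. The idea of comparing a solution at each point with a tangent member of a family of known solutions is taken from G\'alvez and Mira \cite{GM}; it was applied to overdetermined problems by Mira \cite{Mi} and by Espinar and Mazet \cite{EM}. In the latter works the family itself solves the overdetermined problem. No sufficiently large family of this kind is available here, since \eqref{d1} depends on $x^1$. Instead we construct a family of cubic polynomials, most of which violate the boundary condition, and show that the violation has a sign.

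\section{Reformulation}\label{Sec2}

We measure lengths in units of $R_0$, heights in units of $bR_0/a$, and time in units of $R_0/b$. Then
\[
\mu=4\epsilon,\qquad \mathcal V=\frac\pi4,\qquad F(q)=q-1,\qquad u_0=\tfrac12(1-|x|^2)(1+\epsilon x^1).
\]
Fix $\alpha\in(0,1)$ and let $E_j:=buc^{1+j+\alpha}(\mathbb S^1)$, $j=0,1$, be the little H\"older spaces, with norms $\|\cdot\|_j$. For small $\rho\in E_1$ put
\[
\Gamma_\rho:=\{(1+\rho(\theta))\nu_0(\theta)\},\qquad n(\rho):=\nu_0-\frac{\rho'}{1+\rho}\tau_0,
\]
where $\nu_0=(\cos\theta,\sin\theta)$ and $\tau_0=\nu_0'$. The unit normal of $\Gamma_\rho$ is $n/|n|$. Let $q_\rho(\theta)$ be the contact angle of the solution of \eqref{d1}--\eqref{d3} in the domain enclosed by $\Gamma_\rho$. Transformation to the unit disk and Schauder theory show that $(\rho,\epsilon)\mapsto q_\rho\in E_0$ is smooth, cf.\ \cite{EG,GW}.

The contact angle does not change when the domain is translated. Hence the curves
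\begin{equation}\label{curves}
\Gamma(t)=\epsilon te_1+z(t)+\Gamma_{\rho(t)},\qquad z(t)\in\R^2,
\end{equation}
solve \eqref{d1}--\eqref{d4} if and only if
\begin{equation}\label{H}
\dot\rho+\dot z\cdot n(\rho)=H(\rho):=|n(\rho)|F(q_\rho)-\epsilon e_1\cdot n(\rho).
\end{equation}
Note that $H(0)=0$.

Translations are split off as in \cite{PG,GW}. Let $\Pi$ be the orthogonal projection onto the span of $\cos\theta$ and $\sin\theta$, and set $\Pi^\perp:=1-\Pi$ and $E_j^\perp:=\Pi^\perp E_j$. By the implicit function theorem, every curve sufficiently close to the unit circle in $E_1$ can be written as $z_0+\Gamma_{\rho_0}$ with small $z_0\in\R^2$ and small $\rho_0\in E_1^\perp$, see \cite[Lemma 5.2]{PG}. For small $\rho$ the map $M(\rho)w:=\Pi(w\cdot n(\rho))$ from $\R^2$ to the range of $\Pi$ is invertible. For $\rho(t)\in E_1^\perp$, equation \eqref{H} is therefore equivalent to
\begin{align}
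\dot z&=M(\rho)^{-1}\Pi H(\rho),\label{z}\\
\dot\rho&=K(\rho):=H(\rho)-n(\rho)\cdot M(\rho)^{-1}\Pi H(\rho).\label{rho}
\end{align}
The map $K$ is smooth from a neighborhood of $0$ in $E_1^\perp$ to $E_0^\perp$, with $K(0)=0$ and
\[
DK(0)=A_\perp:=\Pi^\perp A|_{E_1^\perp},\qquad A:=DH(0).
\]

\section{The Linearization and its Spectrum}

Let $\hat h_n$ denote the Fourier coefficients of $h$, and let $DtN$ be the Dirichlet-to-Neumann operator of the unit disk, that is, the multiplier $|n|$. The following formula is due to \cite{GW}. We include its short derivation.

\begin{lem}\label{L1}
With $q_0=1+\epsilon\cos\theta$ it holds that
\begin{equation}\label{A}
Ah=-DtN(q_0h)-4\widehat{(q_0h)}_0+(1+3\epsilon\cos\theta)h-\epsilon h'\sin\theta .
\end{equation}
Consequently, $\widehat{(Ah)}_0=-3\hat h_0$ and
\begin{equation}\label{An}
\widehat{(Ah)}_{\pm n}=-(n-1)\hat h_{\pm n}-\epsilon(n-2)\hat h_{\pm(n-1)}+2\epsilon\hat h_{\pm(n+1)},\qquad n\ge1 .
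\end{equation}
\end{lem}

\begin{proof}
The shape derivative $w$ of $u$ in the direction $h$ has constant Laplacian, mean value zero, and boundary values $q_0h$. It is thus the harmonic extension of $q_0h$ minus $2\widehat{(q_0h)}_0(1-r^2)$. The variation $-h'\tau_0$ of the normal is orthogonal to $\nabla u_0$, so the variation of the contact angle is $-\partial_rw-h\,\partial_r^2u_0$ at $r=1$. This gives the first three terms in \eqref{A}. The last one comes from $-\epsilon e_1\cdot n(\rho)$. Taking Fourier coefficients yields the rest.
\end{proof}

\begin{lem}\label{L2}
If $0\le\epsilon<1$, then $A_\perp$ generates an analytic semigroup on $E_0^\perp$ with domain $E_1^\perp$.
\end{lem}

\begin{proof}
Commutators of $DtN$ with smooth functions are bounded on $E_0$. Hence $A$ differs from $-q_0DtN-\epsilon\sin\theta\,\partial_\theta$ by an element of $\mathcal L(E_0)$. Freezing the coefficients at $\theta_0$ gives the multiplier
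\[
-q_0(\theta_0)|n|-i\epsilon n\sin\theta_0,\qquad\text{where } q_0(\theta_0)\ge1-\epsilon>0 .
\]
By the Marcinkiewicz theorem for periodic H\"older spaces \cite{AB}, the frozen operators $A_{\theta_0}$ satisfy
\[
|\Lambda|\,\|h\|_0+\|h\|_1\le C\|(\Lambda-A_{\theta_0})h\|_0,\qquad\Re\Lambda\ge1,
\]
uniformly in $\theta_0$ and locally uniformly in $\epsilon\in[0,1)$. The usual localization by a fine partition of unity transfers this estimate to $A$ for large $\Re\Lambda$. For $\epsilon=0$ the operator $A$ is a multiplier and $\Lambda-A$ is onto, so the method of continuity shows that $\Lambda-A$ is onto for all $\epsilon<1$. Thus $A$ generates an analytic semigroup. By \eqref{An}, $A\Pi=0$ and $\Pi A$ is bounded on $E_0$. The assertion follows since $A-\Pi A=A_\perp\oplus0$.
\end{proof}

The spectrum can be found exactly because the transpose of \eqref{An} acts on generating functions as a first order differential operator.

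\begin{prop}\label{P1}
If $0\le\epsilon<1$, then
\[
\sigma(A_\perp)=\{-3\}\cup\{-(k+1+2\epsilon^2)\,:\,k=0,1,2,\dots\},
\]
and all eigenvalues are semisimple.
\end{prop}

\begin{proof}
If $\Psi(\zeta)=\sum_{j\ge0}\psi_j\zeta^j$ has radius of convergence greater than one, define
\[
\langle\Psi,h\rangle_\pm:=\sum_{j\ge0}\psi_j\hat h_{\pm(j+2)} .
\]
The coefficient of $\hat h_{\pm1}$ in \eqref{An} vanishes for $n=2$. Shifting indices therefore gives
\[
\langle\Psi,Ah\rangle_\pm=\langle A'\Psi,h\rangle_\pm,\qquad A'\Psi:=-(\zeta+\epsilon)\Psi'+(2\epsilon\zeta-1)\Psi .
\]
The functions $\Psi_k(\zeta):=(\zeta+\epsilon)^ke^{2\epsilon\zeta}$ satisfy
\begin{equation}\label{Psi}
A'\Psi_k=-(k+1+2\epsilon^2)\Psi_k .
\end{equation}
So $h\mapsto\hat h_0$ and $h\mapsto\langle\Psi_k,h\rangle_\pm$ are eigenvectors of the dual of $A_\perp$, and all the listed numbers belong to the spectrum.

These functionals separate the points of $E_0^\perp$. Indeed, the $\Psi_k$ span the polynomial multiples of $e^{2\epsilon\zeta}$, which approximate each $\zeta^j$ uniformly on $|\zeta|\le2$.

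Since $A_\perp$ has compact resolvent, its spectrum consists of eigenvalues. A generalized eigenvector $h\neq0$ for an eigenvalue $\Lambda$ is annihilated by each of the above functionals whose eigenvalue is not $\Lambda$. Hence $\Lambda$ is in the list. Moreover, $(A_\perp-\Lambda)h$ is annihilated by all of the functionals and thus vanishes.
\end{proof}

\begin{rem}\label{R1}
If $\epsilon>1$, then $\Psi_k$ is holomorphic in $|\zeta|<\epsilon$ for every $k\in\C$, and \eqref{Psi} remains true. Then $\Lambda-A:E_1\to E_0$ is not onto for any $\Lambda\in\C$. The linearized problem is therefore ill-posed for $\mu>\mu_*$.
\end{rem}

\section{Stability Analysis for Translating Circular Solutions}

The dominant eigenvalue in Proposition~\ref{P1} is $-(1+2\epsilon^2)$ throughout the subcritical range. This leads to our first main result, stated in the units of Section~\ref{Sec2}.

\begin{thm}\label{T1}
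Assume \eqref{affine} and $0\le\mu<\mu_*$, and put $\omega:=1+2\epsilon^2$. There are $r,C>0$ such that, for $z_0\in\R^2$ and $\rho_0\in E_1^\perp$ with $\|\rho_0\|_1<r$, system \eqref{z}--\eqref{rho} has a unique global solution
\[
z\in C^1(\R^+,\R^2),\qquad\rho\in C(\R^+,E_1^\perp)\cap C^1(\R^+,E_0^\perp)
\]
with initial value $(z_0,\rho_0)$. The curves \eqref{curves} solve \eqref{d1}--\eqref{d4} with positive height and positive contact angle, and there is $z_\infty\in\R^2$ such that
\[
\|\rho(t)\|_1+|z(t)-z_\infty|\le Ce^{-\omega t}\|\rho_0\|_1,\qquad t\ge0 .
\]
The rate is optimal: there are arbitrarily small $\rho_0$ for which $e^{\omega t}\rho(t)$ has a nonzero limit in $E_0$.
\end{thm}

\begin{proof}
By Lemma~\ref{L2} and Proposition~\ref{P1}, $A_\perp$ generates an analytic semigroup with spectral bound $-\omega$. The local theory and the principle of linearized stability \cite[Theorems 8.4.1 and 9.1.2]{Lu} then provide, for small $\rho_0$, a unique global solution of \eqref{rho} which decays at any prescribed rate below $\omega$. In particular, $\|\rho(t)\|_1\le Ce^{-3\omega t/4}\|\rho_0\|_1$. Thus $f:=K(\rho)-A_\perp\rho$ satisfies
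\[
\|f(t)\|_0\le Ce^{-3\omega t/2}\|\rho_0\|_1^2 .
\]
The eigenvalue $-\omega$ is semisimple and strictly dominant. Hence $e^{\omega t}e^{tA_\perp}$ is bounded in $\mathcal L(E_0^\perp)$ and converges to the corresponding spectral projection $\mathcal P$. The variation of constants formula gives
\begin{equation}\label{lim}
\|\rho(t)\|_0\le Ce^{-\omega t}\|\rho_0\|_1,\qquad\lim_{t\to\infty}e^{\omega t}\rho(t)=\mathcal P\rho_0+O(\|\rho_0\|_1^2).
\end{equation}
Small eigenvectors $\rho_0$ therefore prove the last assertion.

Lemma~\ref{L2} holds for every H\"older exponent, and little H\"older spaces are continuous interpolation spaces. So $A_\perp$ has continuous maximal regularity \cite{DG}. Together with the smoothing property of the semigroup this gives
\[
\|\rho(t+1)\|_1\le C\Big(\|\rho(t)\|_0+\max_{[t,t+1]}\|f\|_0\Big),
\]
which upgrades the estimate in \eqref{lim} to $E_1$. By \eqref{z} we have $|\dot z|\le C\|\rho\|_1$, whence the estimate for $z$. Finally, after transformation to the unit disk, $u$ stays $C^1$-close to $u_0$. Since $u_0>0$ and $q_0\ge1-\epsilon$, the height and the contact angle remain positive.
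\end{proof}

\section{Uniqueness of Translating Solutions}

Let $\mu>0$ be arbitrary and let $(\Omega,u,\mathbf v)$ be a non-degenerate translating solution. Time plays no role from now on, and we write $z=x+iy$ for the points of the plane.

\subsection{Reformulation and Symmetry}

Multiply $u$ by $a/b$ and $\mathbf v$ by $1/b$. After a dilation $u\mapsto L^{-1}u(L\,\cdot)$ and a translation we have
\begin{equation}\label{P}
-\Delta u=4x,\quad u>0\quad\text{in }\Omega,\qquad u=0,\quad-\partial_\nu u=q:=1+\mathbf v\cdot\nu>0\quad\text{on }\Gamma .
\end{equation}
Every unit vector occurs as a normal, so $|\mathbf v|<1$. The last condition in \eqref{P} reads
\[
|\nabla u|-1+\mathbf v\cdot\nabla u/|\nabla u|=0 .
\]
Its left-hand side is an analytic function of $\nabla u\ne0$, with nonzero derivative in the normal direction. By the regularity theorem of Kinderlehrer and Nirenberg \cite{KN} for such oblique free boundary conditions, $\Gamma$ is real analytic. Consequently, $u$ extends to a solution of $-\Delta u=4x$ in a neighborhood of $\bar\Omega$.

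Let $\kappa$ be the curvature of $\Gamma$, positive for a disk, and let $\Omega^+$ and $\Gamma^+$ be the parts of $\Omega$ and $\Gamma$ in $\{y>0\}$.

\begin{lem}\label{L3}
After a translation in $y$, the function $u$ is even in $y$ and
\[
\Omega=\{x_r<x<x_f,\ |y|<Y(x)\}
\]
for some positive function $Y$. Moreover, $u_y<0$ in $\Omega^+\cup\Gamma^+$, and $\mathbf v=ve_1$ with $0<v<1$.
\end{lem}

\begin{proof}
By reflection we may assume $\mathbf v=(v,v_2)$ with $v_2\ge0$. As in \cite{Se}, lower a horizontal line to its first critical position, which we take to be $y=0$. Then the reflection of $\Omega^+$ lies in $\Omega$, and $\nu_2\ge0$ on $\Gamma^+$. Furthermore, there is $z_1\in\Gamma$ such that either (a) $z_1\in\Gamma^+$ and $\bar z_1\in\Gamma$, or (b) $z_1$ is real and $\nu(z_1)=\pm e_1$. The function $w(z):=u(\bar z)-u(z)$ is harmonic and nonnegative in $\Omega^+$, and $w(z_1)=0$. Suppose that $w>0$ in the component of $\Omega^+$ adjacent to $z_1$.

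In case (a) we have $\partial_\nu w(z_1)=q(z_1)-q(\bar z_1)=2v_2\nu_2(z_1)\ge0$, contrary to Hopf's lemma.

In case (b), differentiating $\nabla u=-q\nu$ along $\Gamma$ gives
\begin{equation}\label{uxy}
\nu_1u_{xy}=-\kappa v_2\quad\text{at }z_1 .
\end{equation}
Here $\kappa\ge0$ because $\nu_2\ge0$ on $\Gamma^+$. Thus $\nabla w(z_1)=0$, and the second derivative of $w$ in the inward direction $e_2-\nu$ equals $4\nu_1u_{xy}\le0$. This contradicts Serrin's corner lemma \cite[Lemma 1]{Se}, by which the first or the second derivative in that direction is positive.

So $w$ vanishes in that component. Since $u>0$ and $\Omega$ is connected, $\Omega$ is symmetric and has the stated form. Then $q$ is even in $y$, that is, $v_2=0$.

The harmonic function $u_y$ is nonpositive on $\partial\Omega^+$, hence negative in $\Omega^+$. If it vanished at a point of $\Gamma^+$, then $\nu=\pm e_1$ there, and \eqref{uxy} would give $\partial_\nu u_y=0$, contrary to Hopf's lemma. Finally, testing \eqref{P} with $u_x$ yields
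\[
8\int_\Omega u=\int_\Gamma q^2\nu_1=v\int_\Gamma(2+v\nu_1)\nu_1^2,
\]
so that $v>0$.
\end{proof}

We orient $\Gamma$ counterclockwise, with arc length $\sigma$, and write
\begin{gather*}
\nu=e^{i\theta}=c+is,\qquad q=1+vc,\\
N:=\nu(1+v\nu),\qquad B:=\Re N=c+v(2c^2-1).
\end{gather*}
Then $\partial_\sigma x=-s$ and $\partial_\sigma\theta=\kappa$. On $\Gamma^+$ we have $0<\theta<\pi$, and $x$ decreases strictly from $x_f$, where $\theta=0$, to $x_r$, where $\theta=\pi$. The angle $\theta$ need not be monotone. One checks that
\begin{equation}\label{N}
B=\frac d{d\theta}(qs),\qquad\Im N=s(1+2vc),\qquad\nu N=2Bc-q+is(2B+v).
\end{equation}
On $[0,\pi]$ the function $B$ has a single zero $\theta_*\in(\pi/3,\pi/2)$. It is positive before $\theta_*$ and negative after it.

\subsection{A Holomorphic Function}

For any solution of $-\Delta u=4x$ the functions
\[
G=G[u]:=4x^2+2(u_x-iu_y),\qquad g=g[u]:=\tfrac12G'
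\]
are holomorphic. The boundary conditions in \eqref{P} and their tangential derivative read
\begin{equation}\label{bc}
G=4x^2-2q\bar\nu,\qquad g\nu=4ixs+\kappa\bar N\qquad\text{on }\Gamma .
\end{equation}
By Lemma~\ref{L3}, $\Im G>0$ in $\Omega^+\cup\Gamma^+$ and $G$ is real on $[x_r,x_f]$. Let $x_-:=\max\{-x,0\}$.

\begin{lem}\label{L4}
\begin{itemize}
\item[(i)] $G>4x_-^2$ on $[x_r,x_f]$.
\item[(ii)] $x>0$ at every point of $\Gamma^+$ at which $B\ge0$.
\item[(iii)] $0<\arg G<2\pi/3$ on $\Gamma^+$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On the segment, $G'=\partial_y\Im G\ge0$, and $G(x_r)=4x_r^2+2(1-v)$.

(ii) Let $z_1$ be the last point of $\Gamma^+$ with $\theta=\theta_*$. Beyond it $\theta>\theta_*$, so $\kappa(z_1)\ge0$. Since $\Im G=2qs$ on $\Gamma$, the harmonic function $\Im G$ attains its maximum over $\bar\Omega$ at $z_1$. By Hopf's lemma and \eqref{bc},
\[
0<\Im(g\nu)=4xs-\kappa s(1+2vc)\quad\text{at }z_1 .
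\]
Thus $x>0$ at $z_1$, and hence at all earlier points of $\Gamma^+$. These include all other points with $B\ge0$.

(iii) By (i), $\arg G$ is harmonic near the closure of $\Omega^+$ and vanishes on $[x_r,x_f]$. Its maximum is therefore attained at some point of $\Gamma^+$. If $\theta\ge\theta_*$ there, then \eqref{bc} gives $\arg G\le\pi-\theta<2\pi/3$.

Suppose that $\theta<\theta_*$ there. The tangential derivative of $\arg G$ vanishes and the normal derivative is nonnegative, so $g\nu=i\delta G$ with $\delta\ge0$. Using (ii) and \eqref{bc} we find
\[
0<4xsB=\Im(g\nu N)=\delta\,(B\Re G-\Im N\,\Im G).
\]
As $B$, $\Im N$, and $\Im G$ are positive, it follows that $\Re G>0$, that is, $\arg G<\pi/2$.
\end{proof}

\subsection{Comparison Functions}

For real $p$, $m$, $k$, and $y_0$, the polynomials
\[
U=\tfrac12(x+p)\big(m-|z-p-iy_0|^2\big),\qquad W=\tfrac k6\Re(z-iy_0)^3-\tfrac23x^3
\]
solve $-\Delta u=4x$, and
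\begin{equation}\label{GU}
G[U]=(z+p-iy_0)^2+m,\qquad G[W]=k(z-iy_0)^2 .
\end{equation}
The choice $p=1/(2\sqrt v)$, $m=v$ in $U$ gives a solution $u_*$ of \eqref{P} on a disk of radius $\sqrt v$. We use three types of \emph{comparison functions}, each with arbitrary $y_0$ and each restricted to the half-plane $\ell:=x+p>0$:
\begin{itemize}
\item[(I)] $U$, with $p>0$ and $m<4p^2$;
\item[(II)] $U$ plus a nonnegative constant, with $p\ge0$ and $m=4p^2$;
\item[(III)] $W$ plus any constant, with $0<k<1$.
\end{itemize}
We set $k=1$ for types I and II, and $p=0$ for type III. Note that $u_*$ is of type I because $v<1$. By \eqref{GU}, every comparison function satisfies
\begin{equation}\label{gamma}
g=k\ell+i\,\frac{\Im G}{2\ell}.
\end{equation}
Let
\[
\mathcal J:=\big\{(x,u,G)\in\R\times[0,\infty)\times\C\,:\,G\notin(-\infty,4x_-^2]\big\}.
\]

\begin{lem}\label{L5}
Each triple in $\mathcal J$ is attained, at any prescribed $y$, by a comparison function whose type and parameters $p$, $k$ are determined by the triple. Let $\gamma(x,u,G)$ denote the resulting right-hand side of \eqref{gamma}. Then $\gamma$ extends to a locally Lipschitz function on an open neighborhood of $\mathcal J$. Each triple in this neighborhood is attained by a comparison function $\tilde u$ with
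\[
g[\tilde u]=\gamma(x,\tilde u,G[\tilde u])
\]
near the point in question.
\end{lem}

\begin{proof}
Put $\beta:=\frac12\Im G$, and consider $p\ge0$ with $\ell=x+p>0$. By \eqref{GU}, $U$ has the prescribed value of $G$ if and only if $y-y_0=\beta/\ell$ and $m=m(p)$, and its own value is then $\eta(p)$, where
\begin{equation}\label{meta}
m(p):=\Re G-\ell^2+\beta^2/\ell^2,\qquad\eta(p):=\ell\big(\tfrac12\Re G-x^2-p^2\big).
\end{equation}
The function $m(p)-4p^2$ has negative derivative and tends to $-\infty$ as $p\to\infty$. Also $\eta(p)\to-\infty$, and
\[
2\eta'(p)=\Re G-2\ell^2-4p^2<m(p)-4p^2 .
\]
If $x\le0$, then $m(p)-4p^2$ is positive for small $\ell$, by the condition on $G$ in $\mathcal J$. If $x>0$, then $m(0)$ has the sign of $\Re\sqrt G-x$, where the principal root is taken. We distinguish two cases.

If $x>\Re\sqrt G$, then $m(p)<4p^2$ and $\eta(p)\le\eta(0)<0\le u$ for all $p\ge0$. So only type III is possible, and it occurs with $\sqrt k=\Re\sqrt G/x$.

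If $x\le\Re\sqrt G$, then type III is impossible, and $m(p)-4p^2$ has a unique zero $p_c\ge0$. If $u\ge\eta(p_c)$, we obtain type II with $p=p_c$. If $u<\eta(p_c)$, we obtain type I, and $p$ is the unique solution of $\eta(p)=u$ in $(p_c,\infty)$, where $\eta'<0$.

We use the same rules to define $p$, $k$, and $\gamma$ near $\mathcal J$. By the implicit function theorem, the roots of $m(p)=4p^2$ and of $\eta(p)=u$ found above extend locally as smooth functions of the triple. Near a triple in $\mathcal J$ with $x<\Re\sqrt G$ we have $k=1$, and $p$ is either $p_c$ or the larger of the two roots. Near a triple in $\mathcal J$ with $x\ge\Re\sqrt G$, type I does not occur, since $\eta(0)\le-x^3/2<0$. There $k=\min\{1,(\Re\sqrt G/x)^2\}$, and $p$ is either $0$ or the positive part of the first root. Hence $\gamma$ is locally Lipschitz.

Finally, along the selected comparison function the rules return the same $p$ and $k$ at all nearby points. This proves the last assertion.
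\end{proof}

By Lemmas~\ref{L3} and \ref{L4}(i), the triple $(x,u,G[u])$ of our solution lies in $\mathcal J$ at every point of $\bar\Omega$. Thus
\[
\Phi:=g[u]-\gamma(x,u,G[u])
\]
is a Lipschitz function on a bounded connected neighborhood of $\bar\Omega$. It satisfies $\Phi(\bar z)=\overline{\Phi(z)}$ in $\bar\Omega$.

\begin{lem}\label{L6}
There are a continuous function $\psi$ and a holomorphic function $\phi$ such that $\Phi=e^\psi\phi$ near $\bar\Omega$.
\end{lem}

\begin{proof}
Let $\Phi$ be differentiable at $z_1$, and let $\tilde u$ be the comparison function which attains the triple of $u$ at $z_1$. Near $z_1$,
\[
\Phi=\big(g[u]-g[\tilde u]\big)-\big(\gamma(x,u,G[u])-\gamma(x,\tilde u,G[\tilde u])\big).
\]
The first bracket is holomorphic. Moreover,
\[
u-\tilde u=O(|z-z_1|^2),\qquad G[u]-G[\tilde u]=2\Phi(z_1)(z-z_1)+O(|z-z_1|^2).
\]
Since $\gamma$ is Lipschitz, we get $|\partial_{\bar z}\Phi(z_1)|\le C|\Phi(z_1)|$ with $C$ independent of $z_1$. Hence $\partial_{\bar z}\Phi=a_0\Phi$ almost everywhere, with a bounded function $a_0$. As in the classical similarity principle \cite{Ve}, the Cauchy transform $\psi$ of $a_0$ is continuous and $e^{-\psi}\Phi$ is holomorphic.
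\end{proof}

\subsection{The Sign on the Boundary}

On $\Gamma$ we define
\begin{equation}\label{Xi}
\Xi:=\Phi\,\nu N=\kappa|N|^2+(4ixs-\gamma\nu)N,\qquad d:=x-\frac1{2\sqrt v}-\sqrt v\,c,
\end{equation}
where \eqref{bc} was used. The function $d$ compares $\Gamma$ with the contact line of $u_*$ at points with the same normal. The factor $\nu N$ is chosen so that the curvature drops out of $\Im\Xi$. Indeed, $\gamma=k\ell+iqs/\ell$ on $\Gamma$. With $\xi:=\ell^2/q$, identity \eqref{N} gives
\begin{equation}\label{J}
\Im\Xi=s\ell J,\qquad J:=2B\Big(\frac{2x}\ell-k-\frac c\xi\Big)+\frac q\xi-kv .
\end{equation}

\begin{lem}\label{L7}
At points of $\Gamma^+$ of type {\rm I} it holds that $\operatorname{sign}J=-\operatorname{sign}d$. At points of $\Gamma^+$ of type {\rm II} or {\rm III} it holds that $J>0$.
\end{lem}

\begin{proof}
By \eqref{bc} and \eqref{meta},
\begin{equation}\label{eta}
\eta(p)=\ell(x^2-p^2-qc)=\ell^3\Big(\frac{2x}\ell-1-\frac c\xi\Big).
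\end{equation}

\emph{Type I.} Here $\eta(p)=0$. With $R:=q/\ell$ this means $x-p=Rc$, and \eqref{J} reduces to $J=R^2-v$. From $2x=q/R+Rc$ we obtain
\[
2d=\frac{(\sqrt v-R)(q-R\sqrt v\,c)}{R\sqrt v}.
\]
Now $q=2pR+R^2c>R^2c$ and $q>vc$. Hence $q>R\sqrt v\,c$, and the claim follows.

\emph{An auxiliary polynomial.} For the other two types we need
\[
Q(\xi):=2\xi\big(1-v(\xi-c)\big)-B\big(1-(\xi-c)^2\big)=(1-v)Q_0(\xi)+vQ_1(\xi),
\]
where
\begin{align*}
Q_0(\xi)&=c\xi^2+2s^2\xi-cs^2,\\
Q_1(\xi)&=(1-c)(1+c-\xi)\big((3+2c)\xi-(2c-1)(1+c)\big).
\end{align*}
For $0<\theta<\pi/2$ it follows that $Q(\xi)>0$ whenever
\begin{equation}\label{cond}
\xi\le1+c,\qquad\xi>\xi_0:=\frac{sc}{1+s},\qquad\xi\ge\xi_1:=\frac c3+\frac{4c^2-3}{3(3+2c)} .
\end{equation}
If $\theta>\pi/6$, then $\xi_1<c/3<\xi_0$. If $\theta\le\pi/6$, then $3\xi^2-2c\xi+s^2$ has the roots $\xi_\pm=(c\pm\sqrt{4c^2-3})/3$, and
\begin{equation}\label{roots}
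\xi_0\le c/3\le\xi_+,\qquad\xi_1\le\xi_+ .
\end{equation}

\emph{Type II.} Put $t:=s/\xi$ and $P:=p/\ell=1-x/\ell\ge0$. The equation $m(p)=4p^2$ and formula \eqref{GU} become
\begin{equation}\label{II}
8P=3-\frac{2c}\xi+t^2,\qquad\frac G{\ell^2}=(1+it)^2+4P^2 .
\end{equation}
The first identity gives
\[
\frac{2x}\ell-1-\frac c\xi=-\frac{1-(\xi-c)^2}{4\xi^2}.
\]
Since $\eta(p)\le u=0$, we infer from \eqref{eta} that $|\xi-c|\le1$. Moreover, $J=Q(\xi)/(2\xi^2)$. If $B\le0$, this is clearly positive.

Let $B>0$. Then $\theta<\pi/2$, and $P<1$ by Lemma~\ref{L4}(ii). Lemma~\ref{L4}(iii) and \eqref{II} give $1-t^2+4P^2+2t/\sqrt3>0$. As $2t/\sqrt3\le1+t^2/3$, we conclude that
\begin{equation}\label{key}
t^2-3<6P^2<6 .
\end{equation}
We claim that
\begin{equation}\label{claim}
t<\max\{\sqrt3,t_0\},\qquad t_0:=\frac s{\xi_0}=\frac{1+s}c .
\end{equation}
Otherwise $T:=t^2-1$ lies in $[2,8)$, and
\[
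\frac c\xi=t\cot\theta=t\,\frac{2t_0}{t_0^2-1}\ge\frac{2t^2}{t^2-1}.
\]
Then \eqref{II} yields $0\le8P\le T-4/T$, so that
\[
6P^2\le\frac3{32}(T-2)\Big(1+\frac2T\Big)\Big(T-\frac4T\Big)\le\frac3{32}(T-2)(T+2)\le T-2 .
\]
This contradicts \eqref{key} and proves \eqref{claim}.

If $\theta>\pi/6$, then $t_0>\sqrt3$, and \eqref{claim} says that $\xi>\xi_0$. If $\theta\le\pi/6$, then \eqref{claim} says that $\xi>s/\sqrt3=\sqrt{\xi_-\xi_+}\ge\xi_-$. Since $3\xi^2-2c\xi+s^2=8P\xi^2\ge0$, this forces $\xi\ge\xi_+$ and $\xi>c/3$. In both cases \eqref{cond} holds, and thus $J>0$.

\emph{Type III.} Now $\ell=x$ and $G=kx^2(1+it)^2$ with $t:=s/(k\xi)$. By Lemma~\ref{L4}(iii), $t<\sqrt3$. Comparing real parts with \eqref{bc} gives $4-2c/\xi=k(1-t^2)$. Together with $1/\xi=kt/s$ this yields
\[
4=k(1-t^2+2t\cot\theta),\qquad J=kS(t),\qquad S(t):=\frac{qt}s-v-B(1+t^2).
\]
As $k<1$, we have $t^2-2t\cot\theta+3<0$. Hence $\theta<\pi/6$ and $t>s/\xi_+$. In particular $B>0$, so $S$ is concave, and it suffices to check its sign at $s/\xi_+$ and at $\sqrt3$. First,
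\[
S(s/\xi_+)=Q(\xi_+)/(2\xi_+^2)>0
\]
by \eqref{cond} and \eqref{roots}, because $c/3<\xi_+<1$. Second, for $0<\theta<\pi/6$,
\[
s\,S(\sqrt3)=\sqrt3-2\sin2\theta+2v\big(\sin(\theta+\tfrac\pi3)-\sin3\theta\big)>0 .\qedhere
\]
\end{proof}

\subsection{Uniqueness}

Lemma~\ref{L6} forces $\Xi$ to turn counterclockwise, whereas Lemma~\ref{L7} allows it to cross the real axis on $\Gamma^+$ only clockwise. Comparing the two gives our second main result.

\begin{thm}\label{T2}
Assume \eqref{affine} and let $\mu>0$. A non-degenerate translating solution of \eqref{d1}--\eqref{d4} exists if and only if $\mu<\mu_*$. In that case it is unique up to translations: $\Omega$ is a disk of radius $R_0$, the height is given by \eqref{u0}, and $\mathbf v=b\epsilon e_1$.
\end{thm}

\begin{proof}
Let a non-degenerate translating solution be given and normalized as above. Suppose that $d\not\equiv0$. Being analytic on $\Gamma$, the function $d$ then has finitely many zeros, each of finite order. By Lemma~\ref{L7} and symmetry, $\Im\Xi$ can vanish only at these zeros and at the two points $x_r$, $x_f$. In particular, $\phi\not\equiv0$ in Lemma~\ref{L6}.

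Let $\phi$ have $n_i$ zeros in $\Omega$ and $n_b$ zeros on $\Gamma$, counted with multiplicity. Then $\Phi$ is the product of the corresponding factors $z-z_j$ and a continuous function without zeros on the closed Jordan domain $\bar\Omega$. The map $(z-z_j)/(\bar z-\bar z_j)$ from $\Gamma$ to $\mathbb S^1$ has degree two if $z_j\in\Omega$. If $z_j\in\Gamma$, it extends continuously and has degree one. Since $v<1$, the function $\nu N=\nu^2(1+v\nu)$ has winding number two. Consequently, $\Theta:=\Xi/\bar\Xi$ extends to a continuous map $\Gamma\to\mathbb S^1$ with
\begin{equation}\label{deg}
\deg\Theta=4+2n_i+n_b\ge4 .
\end{equation}

We compute the degree again by counting the passages of $\Theta$ through $1$. They can occur only at $x_r$, at $x_f$, and at the zeros of $d$. Let $z_1\in\Gamma^+$ be such a zero, and measure $\sigma$ from $z_1$.

If $x$ is replaced by $x-d$, the triple $(x,0,4x^2-2q\bar\nu)$ turns into that of $u_*$ at its boundary point with normal $\nu$. This has two consequences. First, $z_1$ is of type I, and so are all nearby points, since this is an open condition. Second, \eqref{bc} applied to $u_*$ and the Lipschitz continuity of $\gamma$ give
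\[
\gamma\nu=4ixs+\bar N/\sqrt v+O(|d|).
\]
As $\partial_\sigma d=s(\sqrt v\,\kappa-1)$, we obtain from \eqref{Xi} that
\[
\Xi=\frac{|N|^2}{s\sqrt v}\,\partial_\sigma d+O(|d|)\qquad\text{near }z_1 .
\]
By Lemma~\ref{L7}, $\Im\Xi$ has the sign of $-d$. If $n$ is the order of the zero, then $d/\partial_\sigma d=\sigma/n+O(\sigma^2)$. Hence $\Im\Xi/\Re\Xi$ tends to zero as $\sigma\to0$ and has the sign of $-\sigma$. Thus $\Theta$ passes through $1$ clockwise at $z_1$.

The same is true at $\bar z_1$, because reflection conjugates $\Theta$ and reverses the orientation of $\Gamma$. Each of the points $x_r$ and $x_f$ contributes at most one counterclockwise passage. Therefore $\deg\Theta\le2$, which contradicts \eqref{deg}.

So $d\equiv0$. Then $\kappa\equiv1/\sqrt v$, and $\Omega$ is a disk. In the original variables, the solution of \eqref{d1}--\eqref{d3} on a disk of radius $R$ has the contact angle
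\begin{equation}\label{disk}
\frac{4\mathcal V}{\pi R^3}+\frac{\mu R^2}4\cos\theta .
\end{equation}
By \eqref{affine} this implies $R=R_0$ and $\mathbf v=b\epsilon e_1$, and non-degeneracy means $\epsilon<1$. Conversely, \eqref{u0} is a non-degenerate translating solution for $\epsilon<1$.
\end{proof}

The circular shape is tied to the affine law, as the following consequence of the implicit function theorem shows.

\begin{prop}\label{P6}
Let $F\in C^4(\R)$ satisfy $F(q_e)=0$, $F'(q_e)>0$, and $F''(q_e)\ne0$ for some $q_e>0$. Then, for all small $\mu>0$, problem \eqref{d1}--\eqref{d4} has a non-circular, non-degenerate translating solution, which is asymptotically stable up to translations.
\end{prop}

\begin{proof}
Use the units of Section~\ref{Sec2} with $a=F'(q_e)$ and $b=aq_e$, so that $F(1)=0$ and $F'(1)=1$. Then $K=K(\rho,\epsilon)$ in \eqref{rho} is of class $C^2$ and $K(0,0)=0$. Moreover, $D_\rho K(0,0)$ is the operator $A_\perp$ for $\epsilon=0$, which is invertible by Proposition~\ref{P1}. Hence there are equilibria $\rho_\epsilon=O(\epsilon)$ of \eqref{rho}. For these, $\dot z$ is constant by \eqref{z}, so they define translating solutions, which are non-degenerate for small $\epsilon$.

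By perturbation, $D_\rho K(\rho_\epsilon,\epsilon)$ generates an exponentially decaying analytic semigroup. Stability then follows from \cite[Theorem 9.1.2]{Lu} and \eqref{z}. If $\Gamma_{\rho_\epsilon}$ were a circle, then \eqref{disk} would force $F$ to be affine on an interval close to $q_e$, as observed in \cite{GW}. This is impossible since $F''(q_e)\ne0$.
\end{proof}

Theorems~\ref{T1} and \ref{T2} together show that, for the affine law, whenever a droplet can slide steadily with a smooth contact line and a positive contact angle, it is circular and exponentially stable.

\end{document}
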